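\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}

\title{Optimal Coresets for Farthest-Point Queries in Symmetric Spaces\\ and Pinched Manifolds via Cross-Ratio Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal size of farthest-point coresets in every simply connected symmetric space of nonpositive curvature, including the Siegel spaces and the spaces of positive definite matrices. In dimension $D$ and rank $r$, relative error $\eps$ together with additive error $\tau\le1$ requires, in the worst case,
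\[
 \Theta\bigl(\eps^{-(r-1)/2}\max\{\eps,\tau\}^{-(D-r)/2}\bigr)
\]
points. Moreover, $O(\eps^{-(D-1)/2})$ points suffice for additive error $\eps$ times the input radius. Park recently obtained the optimal bound for real hyperbolic space and asked about Siegel spaces. We also extend his size bound, with both of its guarantees, to every Hadamard manifold of pinched negative curvature. No such theorem holds for all Hadamard manifolds: for $D\ge4$, dropping either curvature bound makes the coreset size unbounded at a fixed accuracy.

The main ingredient is a packing theorem for weighted logarithmic cross-ratios of low-rank matrices. Its constant does not depend on the size of the matrix entries, and this is what removes the input radius from the bounds.
\end{abstract}

\section{Introduction}

Let $P$ be a nonempty finite subset of a metric space $(X,d)$, and write
\[
 F_P(x)=\max_{p\in P}d(x,p),\qquad \rad(P)=\inf_{x\in X}F_P(x).
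\]
A farthest-point coreset is a small subset $Q\subseteq P$ for which $F_Q$ is close to $F_P$ on all of $X$. In $\IR^D$, classical convex approximation gives error $\eps\rad(P)$ with $O(\eps^{-(D-1)/2})$ points~\cite{Dudley,BI,AHV}.

In hyperbolic space $\HH^D$, Park and Vigneron~\cite{PV} achieved additive and relative error $\eps$ simultaneously with $O(\eps^{-D})$ points. Park~\cite{Park} lowered this to $\Theta(\eps^{-(D-1)/2})$, which is optimal. His proof uses the fact that $\cosh d$ is bilinear in the hyperboloid model. He proposed Siegel spaces as the next case, observed that their flats exclude a purely additive guarantee, and asked about relative error and about error proportional to the size of the input.

We answer both questions, for all symmetric spaces of nonpositive curvature. We also show that in negative curvature no symmetry is needed.

\paragraph{Main result.}
Call a nonempty set $Q\subseteq P$ an \emph{$(\eps,\tau)$-coreset} if
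\[
 F_Q(x)\ge(1-\eps)F_P(x)-\tau\qquad\text{for all }x\in X.
\]
Let $N_X(\eps,\tau)$ be the supremum, over finite $P\subset X$, of the least size of such a set. A \emph{Hadamard manifold} is a complete simply connected Riemannian manifold with sectional curvature $\sec\le0$.

\begin{theorem}\label{thm:sym}
Let $X$ be a simply connected symmetric space of nonpositive curvature, of dimension $D\ge2$ and rank $r$. The following hold with constants depending only on $X$.
\begin{enumerate}
\item For $0<\eps\le1$, every nonempty finite $P\subset X$ has a subset $Q$ of size $O(\eps^{-(D-1)/2})$ with $F_Q\ge F_P-\eps\rad(P)$ on $X$. This size is optimal.
\item For $0<\eps\le1$ and $0\le\tau\le1$,
\[
 N_X(\eps,\tau)=\Theta\bigl(\eps^{-(r-1)/2}\max\{\eps,\tau\}^{-(D-r)/2}\bigr).
\]
\item For $0<\tau\le1$, we have $N_X(0,\tau)=\Theta(\tau^{-(D-1)/2})$ if $r=1$, and $N_X(0,\tau)=\infty$ if $r\ge2$.
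\end{enumerate}
\end{theorem}

The Siegel space of $g\times g$ matrices has $D=g^2+g$ and $r=g$. Its multiplicative coresets therefore have optimal size $\Theta(\eps^{-(g^2+g-1)/2})$. One unit of additive slack reduces this to $\Theta(\eps^{-(g-1)/2})$, the size needed in a single maximal flat.

The next theorem contains the main theorem of~\cite{Park} as the case $\kappa=1$, up to constants.

\begin{theorem}\label{thm:pinched}
Let $X$ be a Hadamard manifold of dimension $D\ge2$ with $-\kappa^2\le\sec\le-1$, and let $0<\eps\le1$. Every nonempty finite $P\subset X$ has a subset $Q$ of size $O(\eps^{-(D-1)/2})$ with
\[
 F_Q\ge F_P-\eps\min\{\rad(P),1\}\quad\text{on }X.
\]
In particular, $Q$ is both a $(0,\eps)$-coreset and an $(\eps,0)$-coreset. Conversely, $N_X(\eps,\eps)=\Omega(\eps^{-(D-1)/2})$. The constants depend only on $D$ and $\kappa$.
\end{theorem}

These results suggest that every Hadamard manifold has multiplicative coresets of size $O(\eps^{-(D-1)/2})$. This is false.

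\begin{theorem}\label{thm:counter}
There is an absolute constant $\eps_0>0$ such that, for every $D\ge4$:
\begin{enumerate}
\item some Hadamard $D$-manifold with $-1\le\sec\le0$ has $N_X(\eps_0,\tau)=\infty$ for all $\tau\ge0$;
\item for every $m$, some Hadamard $D$-manifold with $\sec\le-1$ has $N_X(\eps_0,\eps_0)\ge m$.
\end{enumerate}
\end{theorem}

\paragraph{Our approach.}
We repeatedly find a badly served query $x_i$ and add its farthest point $p_i$. Any two of the resulting pairs are separated in the additive cross-ratio
\[
 d(x_i,p_i)+d(x_j,p_j)-d(x_i,p_j)-d(x_j,p_i),
\]
so the upper bounds become packing problems. In pinched negative curvature, all segments $[x_i,p_i]$ meet one ball of bounded radius. There the cross-ratio is controlled by the squared difference of their directions, which have $D-1$ degrees of freedom.

In higher rank we bound distances from below by weighted sums of logarithms of matrix coefficients. The matrices have bounded rank, but their entries are unbounded and the weights can have very different sizes. Our structure theorem removes the matrices one at a time, in decreasing order of weight. A rank argument and a Helly-type theorem normalize the leading matrix. A semialgebraic parametrization then makes its logarithm uniformly smooth, so that it can be absorbed into a Euclidean term.

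\paragraph{Relation to previous work.}
The closest results are~\cite{Park,PV}, together with the $k$-center coresets of~\cite{ParkK}; all concern constant curvature. For positive definite matrices, Fletcher et al.~\cite{FMPV} approximate horoball hulls, with a size bound exponential in the input diameter. We know of no earlier radius-independent coreset bound for Siegel spaces or for general pinched manifolds. Greedy selection is analyzed for graph metrics by Bourneuf and Pilipczuk~\cite{BP}. Kluk et al.~\cite{Kluk} obtain polynomial coresets for planar metrics by bounding \emph{comatchings}, and our hard instances are comatchings in their sense.

Several ideas are borrowed. Lemma~\ref{lem:small} transplants the argument of Dudley and Bronshteyn--Ivanov~\cite{Dudley,BI}, and Section~\ref{sec:lower} starts from Park's antipodal construction. The change of variables in Theorem~\ref{thm:structure} is Minty's, used for general transport costs in~\cite{MPW}. Lemma~\ref{lem:rank} is a standard rank argument; see~\cite{Alon}. Section~\ref{sec:pinched} uses the almost linear coordinates of Jost and Karcher~\cite{JK} and the centrality of diameter midpoints in hyperbolic spaces~\cite{CDEHV}. The conformal deformations in Section~\ref{sec:counter} are of the kind studied by Lytchak and Stadler~\cite{LS1,LS2}.

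Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:structure} proves the structure theorem. The upper bounds are in Section~\ref{sec:upper}, the matching lower bounds in Section~\ref{sec:lower}, and the counterexamples in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison geometry}
We use the following standard facts about a Hadamard manifold~\cite{Bacak,BH,Petersen}. Nearest-point projection onto a closed convex set is $1$-Lipschitz. Any four points satisfy Reshetnyak's inequality
\begin{equation}\label{eq:four}
 d(z,p')^2+d(z',p)^2\le d(z,p)^2+d(z',p')^2+2\,d(z,z')\,d(p,p').
\end{equation}

Suppose that $\sec\ge-\kappa^2$. Then $d(\exp_ou,\exp_ov)$ is at most the corresponding distance in constant curvature $-\kappa^2$. For a distance function $\varrho=d(\cdot,o)$, the eigenvalues of $\Hess(\varrho^2/2)$ lie in $[1,\kappa\varrho\coth\kappa\varrho]$. The lower bound $1$ needs only $\sec\le0$.

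Suppose that $\sec\le-1$. Then $\Hess\varrho\ge1$ on the orthogonal complement of $\nabla\varrho$. If the angle at $y$ between $x$ and $z$ is at least $\pi/2$, then $\cosh d(x,z)\ge\cosh d(x,y)\cosh d(y,z)$, and so
\begin{equation}\label{eq:obtuse}
 d(x,z)\ge d(x,y)+d(y,z)-\log4.
\end{equation}

\subsection{Symmetric spaces}\label{sec:symprelim}
Write $X=X_0\times\IR^{r_1}$, where $X_0=G/K$ is of noncompact type and rank $r_0$, and $G$ is the identity component of its isometry group. Thus $r=r_0+r_1$. Either factor may be trivial. A prime denotes the Euclidean component of a point or vector.

Let $\fa^+\subset\fa$ be a closed Weyl chamber, and let $Z$ be the centralizer of $\fa$ in $K$. Then $\dim K/Z=D-r\ge r_0$. Every ordered pair in $X_0$ has the form $(gK,g\exp(\mu)K)$ for a unique $\mu\in\fa^+$~\cite{Helgason}. For $x,p\in X$, take the vector $\mu$ of their $X_0$-components and put
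\[
 H(x,p)=(\mu,p'-x')\in\cC:=\fa^+\times\IR^{r_1}.
\]
Then $\|H(x,p)\|=d(x,p)$.

We use the representations of Tits; see~\cite[Chapter~6]{BQ}. For $1\le k\le r_0$, there are a representation $\pi_k:G\to\mathrm{GL}_\nu(\IR)$, a unit vector $v_k$, and a positive multiple $\chi_k$ of the $k$th fundamental weight with these properties. The group $\pi_k(K)$ is orthogonal, the standard minimal parabolic subgroup preserves $\IR v_k$, and
\[
 \pi_k(\exp\mu)v_k=e^{\chi_k(\mu)}v_k,\qquad \|\pi_k(\exp\mu)\|=e^{\chi_k(\mu)}\qquad(\mu\in\fa^+).
\]
We have added trivial summands to make the dimensions equal. For $\mathrm{SL}_g(\IR)$, the model to keep in mind is the family of exterior powers.

If $x,p$ have $X_0$-components $gK,hK$, put $\ell_k(x,p)=\chi_k(\mu)=\log\|\pi_k(g^{-1}h)\|$. Then
\begin{equation}\label{eq:ell}
 \ell_k(x,q)\le\ell_k(x,p)+\ell_k(p,q),\qquad 0\le\ell_k(p,q)=O(d(p,q)).
\end{equation}
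The fundamental weights span the chamber. Hence each $\theta\in\cC$ has coordinates $c_k(\theta)\ge0$, linear in $\theta$, such that
\begin{equation}\label{eq:dtheta}
 d_\theta(x,p):=\ip\theta{H(x,p)}=\sum_kc_k(\theta)\,\ell_k(x,p)+\ip{\theta'}{p'-x'}.
\end{equation}

\subsection{Convex and semialgebraic sets}
We use Ramsey's theorem and the following two results.

\emph{The $(p,q)$-theorem}~\cite{AK}. Let $p\ge q\ge N+1$. Suppose that a finite family of nonempty convex sets in $\IR^N$ has, among any $p$ members, $q$ with a common point. Then some set of at most $C(p,q,N)$ points meets every member.

\emph{The Yomdin--Gromov lemma} (see~\cite[Theorem~1]{BN}). The \emph{complexity} of a semialgebraic set bounds the number and degrees of its defining polynomials, but not their coefficients. The complexity of a map is that of its graph. Let $\Gamma\subset[-1,1]^N$ be semialgebraic, of dimension at most $n$ and complexity at most $\beta$. Then $\Gamma$ is covered by the images of at most $C(N,\beta)$ semialgebraic $C^2$ maps $(-1,1)^n\to\Gamma$. These maps have complexity at most $C(N,\beta)$, and their first and second partial derivatives are bounded by $1$.

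\subsection{Greedy selection}
\begin{lemma}\label{lem:greedy}
Let $u:X\times P\to\IR$ be any function, and let $\tau>0$. There are pairs $(x_i,p_i)\in X\times P$, indexed by a finite set $I$, such that:
\begin{enumerate}
\item $\max_iu(x,p_i)\ge\max_{p\in P}u(x,p)-\tau$ for all $x\in X$;
\item $p_i$ maximizes $u(x_i,\cdot)$ over $P$;
\item for $i\ne j$, we have $E_{ij}:=u(x_i,p_i)+u(x_j,p_j)-u(x_i,p_j)-u(x_j,p_i)\ge\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
While some $x$ violates (1), append it together with a maximizer of $u(x,\cdot)$. No point of $P$ is selected twice, so the process stops. If $j$ was selected before $i$, then $u(x_i,p_i)-u(x_i,p_j)>\tau$ and $u(x_j,p_j)-u(x_j,p_i)\ge0$.
\end{proof}

We call such a family a \emph{greedy family} for $u$ with tolerance $\tau$.

\section{The Structure Theorem}\label{sec:structure}

\subsection{Cross-ratios of low-rank matrices}
For a square matrix $M$ with nonzero diagonal entries, put
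\[
 S_M(i,j)=\frac{M_{ij}M_{ji}}{M_{ii}M_{jj}}.
\]

\begin{lemma}\label{lem:rank}
If $M$ has rank at most $\nu$, then any $\nu^2+1$ indices include $i\ne j$ with $|S_M(i,j)|\ge\nu^{-2}$.
\end{lemma}

\begin{proof}
The matrix $S_M$ has unit diagonal. It is the entrywise product of two matrices of rank at most $\nu$, so its rank is at most $\nu^2$. If the claim failed, it would have a strictly diagonally dominant, hence invertible, submatrix of order $\nu^2+1$.
\end{proof}

When cross-ratios are also bounded from above, the factors of $M$ can be normalized.

\begin{lemma}[Balancing]\label{lem:balance}
Given $\nu$ and $L\ge0$, there are $h$ and $\Lambda$ with the following property. Let $M_{ij}=\ip{a_i}{b_j}$ be a finite matrix with $a_i,b_j\in\IR^\nu$ and $M_{ii}=1$. Suppose that any $p$ indices include $h$ indices on which $\bigl|\log|S_M(i,j)|\bigr|\le L$ for all pairs. Then the indices split into at most $C(\nu,L,p)$ classes, each having a matrix $T\in\mathrm{GL}_\nu(\IR)$ with
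\begin{equation}\label{eq:balance}
 \|T^{-\top}a_i\|\,\|Tb_i\|\le\Lambda\qquad\text{for all $i$ in the class.}
\end{equation}
\end{lemma}

\begin{proof}
Put $q=\nu(\nu+1)/2+1$, $W=L+\log\nu$, and $\Lambda=\nu e^{W+L/2}$. Order $h$ indices as in the hypothesis, and define
\[
 w_{ij}=\tfrac12\log|M_{ij}/M_{ji}|,\qquad \omega_{ijk}=w_{ij}+w_{jk}+w_{ki}.
\]
Then $w_{ji}=-w_{ij}$ and $\bigl|\log|M_{ij}|-w_{ij}\bigr|\le L/2$.

Suppose that $2(\nu^2+1)$ of these indices have $\omega_{ijk}>W$ for all $i<j<k$. Group them into consecutive pairs $(i,i')$, and let $M'$ be the submatrix with rows $i$ and columns $i'$. For $i<i'<j<j'$, the corresponding cross-ratio of $M'$ satisfies
\[
 \log\left|\frac{M_{ij'}M_{ji'}}{M_{ii'}M_{jj'}}\right|
 \le w_{ij'}+w_{ji'}-w_{ii'}-w_{jj'}+2L
 =-\omega_{ii'j}-\omega_{ijj'}+2L<-2\log\nu.
\]
This contradicts Lemma~\ref{lem:rank}. Transposing $M$ rules out the case $\omega_{ijk}<-W$ in the same way. By Ramsey's theorem for triples, if $h$ is large enough, some $q$ indices have $|\omega_{ijk}|\le W$ throughout.

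Call one of these indices $0$. Replace $a_i$ by $e^{w_{0i}}a_i$ and $b_i$ by $e^{-w_{0i}}b_i$. This leaves~\eqref{eq:balance} unchanged and gives $|\ip{a_i}{b_j}|\le e^{W+L/2}$ on the $q$ indices. Among their vectors $b_j$, choose a basis of their span with maximum volume. By Cramer's rule, each $b_j$ has coordinates in $[-1,1]$. Complete the basis with vectors so short that their inner products with the $a_i$ lie in $[-1,1]$. The matrix $T$ taking this basis to the standard one satisfies~\eqref{eq:balance} on all $q$ indices. The same construction works for any single index.

Finally, put $Y=T^\top T$. Condition~\eqref{eq:balance} for the index $i$ says that
\[
 (b_i^\top Yb_i)\,a_ia_i^\top\preceq\Lambda^2Y.
\]
This defines a nonempty convex set of positive definite matrices, in a space of dimension $q-1$. Among any $p$ of these sets, $q$ intersect. The $(p,q)$-theorem gives the partition.
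\end{proof}

\subsection{The packing theorem}
Fix integers $0\le m\le n$, $s\ge0$, and $\nu,\beta\ge1$, and real numbers $A,\tau>0$ and $R\ge1$. A \emph{separated system} on a finite set $I$ consists of the following data.
\begin{enumerate}
\item[(S1)] Points $t_i\in[-1,1]^n$ and $y_i\in[-1,1]^m\times\{0\}^{n-m}$.
\item[(S2)] For each \emph{layer} $k\in\{1,\dots,s\}$, a matrix $M^k_{ij}=\ip{a_i^k}{b_j^k}$ with unit diagonal. Here $a_i^k,b_j^k\in\IR^\nu$, and $b_j^k$ is a multiple of $\phi_k(t_j)$ for a semialgebraic map $\phi_k:\IR^n\to\IR^\nu$ of complexity at most $\beta$.
\item[(S3)] Numbers $A\ge\gamma_1\ge\dots\ge\gamma_s>0$, weights $c_i^k$, and a set $V$ of \emph{variable} layers. If $k\notin V$, then $c_i^k=\gamma_k$. If $k\in V$, then $\gamma_k\le c_i^k\le(1+1/R)\gamma_k$ and $|M^k_{ij}|\le e^R$ for all $i,j$.
\end{enumerate}
Put $\cL_k(i,j)=c_i^k\log|M^k_{ij}|+c_j^k\log|M^k_{ji}|$, with $\log0=-\infty$. We require that
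\begin{equation}\label{eq:sep}
 A\ip{y_i-y_j}{t_i-t_j}-\sum_{k=1}^s\cL_k(i,j)\ge\tau\qquad\text{for all }i\ne j.
\end{equation}
If $s=0$, we set $\gamma_1=0$. Variable layers are needed only for Theorem~\ref{thm:sym}(1).

\begin{theorem}[Cross-ratio packing]\label{thm:structure}
Every separated system satisfies
\[
 |I|\le C\Bigl(1+\frac A\tau\Bigr)^{m/2}\Bigl(1+\frac{\gamma_1}\tau\Bigr)^{(n-m)/2}\prod_{k\in V}\Bigl(1+\frac{\gamma_k}\tau\Bigr)^{1/2},
\]
where $C$ depends only on $n,s,\nu,\beta$.
\end{theorem}

\begin{proof}
We use induction on $s$, for all values of the other parameters. Write $S_k=S_{M^k}$. Call a pair $i\ne j$ \emph{regular} if $|S_k(i,j)|\ge\nu^{-2}$ for every $k$. Color each irregular pair by a layer in which this fails. By Lemma~\ref{lem:rank} and Ramsey's theorem,
\begin{equation}\label{eq:ramsey}
 \text{any $p(h,s,\nu)$ indices include $h$ that are pairwise regular.}
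\end{equation}
In particular, a set with no regular pair has size $O(1)$.

For a regular pair and $k\in V$, both $\log|M^k_{ij}|$ and $\log|M^k_{ji}|$ lie in $[-R-2\log\nu,R]$. Thus $\cL_k$ differs from $\gamma_k\log|S_k|$ by at most $(2+4\log\nu)\gamma_k$. For $k\notin V$ the two are equal. With $L_0=2+6\log\nu$, every regular pair therefore satisfies
\begin{equation}\label{eq:reg}
 \cL_k\ge-L_0\gamma_k,\qquad \cL_k\ge\gamma_k(\log|S_k|-L_0).
\end{equation}
Let $\bar t_i$ be $t_i$ with its last $n-m$ coordinates set to zero, and put $z_i=\bar t_i+y_i$. We write $\Delta$ for the difference between the values at $i$ and at $j$.

\emph{Step 1: negligible layers.} Suppose that $sL_0\gamma_1\le\tau/2$, which includes the base case $s=0$. By~\eqref{eq:sep} and~\eqref{eq:reg}, a regular pair has
\[
 \|\Delta z\|^2\ge4\ip{\Delta y}{\Delta t}\ge2\tau/A.
\]
Cover $[-2,2]^m$ by $O((1+A/\tau)^{m/2})$ sets of diameter less than $\sqrt{2\tau/A}$. Each contains $z_i$ for $O(1)$ indices, and the theorem follows. From now on, assume that $sL_0\gamma_1>\tau/2$.

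\emph{Step 2: reduction to $A=\gamma_1$.} Put $\rho=\sqrt{\gamma_1/A}$. Split $I$ into $O(\rho^{-m})$ classes on which $z_i$ has diameter at most $\rho$. A regular pair has $\ip{\Delta y}{\Delta t}\ge-sL_0\rho^2$. If it lies in one class, then
\[
 \|\Delta\bar t\|^2+\|\Delta y\|^2=\|\Delta z\|^2-2\ip{\Delta y}{\Delta t}\le(1+2sL_0)\rho^2.
\]
In each class, take a maximal subset whose points $(\bar t_i,y_i)$ are more than $\rho\sqrt{1+2sL_0}$ apart. It has no regular pair, so it has size $O(1)$. Hence the class splits into $O(1)$ parts on which $(\bar t_i,y_i)$ has diameter at most $\rho$.

On each part, translate the first $m$ coordinates of $t_i$ and $y_i$ so that those of one member vanish, and divide these coordinates by $\rho$. This gives a separated system with $A$ replaced by $A\rho^2=\gamma_1$. The maps $\phi_k$ change by an affine substitution. Since $A/\gamma_1=O(A/\tau)$, we have $(A/\gamma_1)(1+\gamma_1/\tau)=O(A/\tau)$. It is therefore enough to show, when $A=\gamma_1$, that
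\begin{equation}\label{eq:goal}
 |I|=O\Bigl((1+\gamma_1/\tau)^{n/2}\prod_{k\in V}(1+\gamma_k/\tau)^{1/2}\Bigr).
\end{equation}

\emph{Step 3: normalizing the first layer.} For a regular pair, \eqref{eq:sep} and~\eqref{eq:reg} now give
\[
 -L_0\le\log|S_1|\le4n+sL_0.
\]
By~\eqref{eq:ramsey}, Lemma~\ref{lem:balance} applies to $M^1$. Pass to one of its $O(1)$ classes, with matrix $T$. Define
\[
 w(t)=\frac{T\phi_1(t)}{\|T\phi_1(t)\|}\quad\text{where }\phi_1(t)\ne0,\qquad
 \psi_i=\log\|Tb_i^1\|,\qquad \alpha_i=\pm e^{\psi_i}T^{-\top}a_i^1,
\]
with the sign chosen so that $\ip{\alpha_i}{w(t_i)}=1$. Then
\begin{equation}\label{eq:gauge}
 \|\alpha_i\|\le\Lambda,\qquad |M^1_{ij}|=e^{\psi_j-\psi_i}\,|\ip{\alpha_i}{w(t_j)}|.
\end{equation}

The graph of $w$ over $[-1,1]^n$ lies in $[-1,1]^{n+\nu}$ and has dimension at most $n$. By quantifier elimination, its complexity is bounded independently of $T$. Cover it by $O(1)$ Yomdin--Gromov charts $u\mapsto(\varphi(u),\omega(u))$. After subdividing their domains, we may assume that each $\omega$ has an image of diameter at most $1/(2\Lambda)$. Pass to the indices covered by one chart, and write $(t_i,w(t_i))=(\varphi(u_i),\omega(u_i))$. Then $\ip{\alpha_i}{\omega(u)}\in[1/2,3/2]$ for all $u\in(-1,1)^n$.

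\emph{Step 4: absorbing the first layer.} Write $c_i^1=\gamma_1(1+\sigma_i/R)$ with $\sigma_i\in[0,1]$. The functions
\[
 f_i(u)=\ip{y_i}{\varphi(u)}+(1+\sigma_i/R)\log\ip{\alpha_i}{\omega(u)}
\]
have gradient and Hessian bounded in norm by a constant $B\ge1$. By~\eqref{eq:gauge},
\[
 \ip{\Delta y}{\Delta t}-\frac{\cL_1(i,j)}{\gamma_1}
 =f_i(u_i)-f_i(u_j)+f_j(u_j)-f_j(u_i)+\frac{\Delta\sigma\,\Delta\psi}R.
\]
Taylor's theorem gives $f_i(u_i)-f_i(u_j)\le\ip{\nabla f_i(u_i)}{u_i-u_j}+\frac B2\|\Delta u\|^2$. Putting $\tilde y_i=\nabla f_i(u_i)+Bu_i$, we obtain
\begin{equation}\label{eq:absorb}
 \ip{\Delta y}{\Delta t}-\frac{\cL_1(i,j)}{\gamma_1}\le\ip{\Delta\tilde y}{\Delta u}+\frac{\Delta\sigma\,\Delta\psi}R.
\end{equation}

If $1\notin V$, the last term vanishes, and we take $u_i$ and $\tilde y_i/(2B)$ as the new points in (S1). If $1\in V$, then~\eqref{eq:gauge} and $|M^1_{ij}|\le e^R$ give $|\Delta\psi|\le R+\log2\le2R$. In that case, fix an index $i_0$ and take the new points
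\[
 (u_i,\sigma_i),\qquad \frac1{2B}\Bigl(\tilde y_i,\frac{\psi_i-\psi_{i_0}}R\Bigr).
\]
Keep the layers $k\ge2$, using the maps $\phi_k\circ\varphi$, extended by zero outside $(-1,1)^n$ and independent of $\sigma$. By~\eqref{eq:absorb}, this is a separated system with $s-1$ layers, bounded complexity, and $A=2B\gamma_1$. Its two dimension parameters both equal $n$ if $1\notin V$, and both equal $n+1$ if $1\in V$. The induction hypothesis gives~\eqref{eq:goal}.
\end{proof}

\section{The Upper Bound}\label{sec:upper}
A singleton is its own coreset, so we assume that $\rad(P)>0$.

\subsection{Inputs of small radius}
\begin{lemma}\label{lem:small}
Let $X$ be a Hadamard $D$-manifold with $\sec\ge-\kappa^2$, and suppose that $R=\rad(P)\le1$. For $0<\eps\le1$, a greedy family for $d$ with tolerance $\eps R$ has size $O(\eps^{-(D-1)/2})$, with a constant depending only on $D$ and $\kappa$.
\end{lemma}

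\begin{proof}
Let $o$ be the center of the smallest ball containing $P$. Prolong $[x_i,p_i]$ beyond $p_i$ to a point $z_i$ with $d(o,z_i)=2R$. Then $d(z_i,p_i)\ge R$.

The intersection of the closed balls $B(x_i,d(x_i,p_i))$ is convex and contains $P$. For every point $q$ in this intersection, the triangle inequality gives
\[
 0\le d(x_i,p_i)-d(x_i,q)\le d(z_i,q)-d(z_i,p_i)\le\frac{d(z_i,q)^2-d(z_i,p_i)^2}{2R}.
\]
Thus $p_i$ is the projection of $z_i$ onto the intersection, and $d(p_i,p_j)\le d(z_i,z_j)$. Take $q=p_j$, add the inequality with $i$ and $j$ exchanged, and use~\eqref{eq:four}. This gives
\[
 \eps R\le E_{ij}\le d(z_i,z_j)^2/R.
\]
The map $\exp_o$ is $O(1)$-Lipschitz on the ball of radius $2$. So the vectors $\exp_o^{-1}z_i$ are $\Omega(R\sqrt\eps)$-separated on a Euclidean sphere of radius $2R$.
\end{proof}

\subsection{Symmetric spaces}
We first turn pairs of points into the matrices required by (S2).

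\begin{lemma}\label{lem:matrices}
Let $(x_i,p_i)$ be finitely many pairs in a symmetric space $X$. The indices split into $O(1)$ classes, each carrying points $t_i\in[-1,1]^{D-r}$ and matrices $M^1,\dots,M^{r_0}$ as in \textup{(S2)}, such that
\[
 \log|M^k_{ij}|\le\Delta^k_{ij}:=\ell_k(x_i,p_j)-\ell_k(x_i,p_i).
\]
The number of classes and the parameters $\nu,\beta$ depend only on $X$.
\end{lemma}

\begin{proof}
Write the $X_0$-components of $x_i,p_i$ as $g_iK,h_iK$, where $h_i=g_i\exp\mu_i$ and $\mu_i\in\fa^+$. Put
\[
 a_i^k=e^{-\chi_k(\mu_i)}\pi_k(g_i^{-1})^\top v_k,\qquad b_j^k=\pi_k(h_j)v_k.
\]
Then $M^k_{ij}=e^{-\ell_k(x_i,p_i)}\ip{v_k}{\pi_k(g_i^{-1}h_j)v_k}$. The diagonal entries are $1$. The stated inequality holds because a matrix coefficient is at most the operator norm.

By the Iwasawa decomposition, there is $\zeta_j\in K$ such that $b_j^k$ is a multiple of $\pi_k(\zeta_j)v_k$ for every $k$. The set of tuples $(\pi_k(\zeta)v_k)_k$, with $\zeta\in K$, is an orbit of a compact linear group, so it is semialgebraic. Its dimension is at most $\dim K/Z=D-r$, because $Z$ acts on each $v_k$ by signs. Cover it by finitely many semialgebraic charts $(\phi_k)_k$ on $(-1,1)^{D-r}$, and classify the indices by chart.
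\end{proof}

\begin{lemma}[One direction in the chamber]\label{lem:type}
For a unit vector $\theta\in\cC$ and $0<\tau\le1$, a greedy family for $d_\theta$ with tolerance $\tau$ has size $O(\tau^{-(D-r)/2})$, uniformly in $\theta$ and $P$.
\end{lemma}

\begin{proof}
The Euclidean term in~\eqref{eq:dtheta} cancels in $E_{ij}$. On each class of Lemma~\ref{lem:matrices},
\[
 \tau\le E_{ij}=-\sum_kc_k(\theta)(\Delta^k_{ij}+\Delta^k_{ji})\le-\sum_{k:\,c_k(\theta)>0}c_k(\theta)\log|M^k_{ij}M^k_{ji}|.
\]
Apply Theorem~\ref{thm:structure} with $m=0$, $n=D-r$, $V=\varnothing$, and $\gamma_1=O(1)$.
\end{proof}

For error proportional to the radius, the direction must vary from pair to pair.

\begin{lemma}\label{lem:radius}
In a symmetric space $X$, for $0<\eps\le1$, a greedy family for $d$ with tolerance $\eps\rad(P)$ has size $O(\eps^{-(D-1)/2})$.
\end{lemma}

\begin{proof}
The curvature of $X$ is bounded, so by Lemma~\ref{lem:small} we may assume that $\rad(P)\ge1$. Pass to a class of Lemma~\ref{lem:matrices}. By~\eqref{eq:ell}, there is $R=\Theta(\rad(P))$ with $R\ge1$, $|\Delta^k_{ij}|\le R$, and $\|p_i'-p_j'\|\le R$.

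Use the numbers $c_k(\theta)$ and the entries of $\theta'$ as the $r$ coordinates of $\theta\in\cC$. Let $\theta_i$ be the positive multiple of $H(x_i,p_i)$ whose largest coordinate in absolute value is $\pm1$, and put $c_i^k=c_k(\theta_i)$. Then $\|\theta_i\|=\Theta(1)$, and the Cauchy--Schwarz inequality gives
\[
 d_{\theta_i}(x_i,p_i)-d_{\theta_i}(x_i,p_j)\ge\|\theta_i\|\bigl(d(x_i,p_i)-d(x_i,p_j)\bigr)\ge0.
\]
Add the inequality with $i$ and $j$ exchanged. For some $\tau=\Theta(\eps R)$ with $\tau\le R$, we get
\begin{equation}\label{eq:vary}
 \ip{\theta_i'-\theta_j'}{p_i'-p_j'}-\sum_k\bigl(c_i^k\Delta^k_{ij}+c_j^k\Delta^k_{ji}\bigr)\ge2\tau\qquad(i\ne j).
\end{equation}
After splitting into at most $2r$ classes, one coordinate of $\theta_i$ is constant. There remain $f_0$ free coordinates among the $c_i^k$ and $f_1$ free Euclidean coordinates, where $f_0+f_1=r-1$ and $f_0\le r_0\le D-r$. Put
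\[
 \upsilon=\min\{\tau,1\}^{-1/2}=O(\eps^{-1/2}).
\]

We classify each free weight $c_i^k\in[0,1]$ using intervals of two kinds.
\begin{itemize}
\item Cover $[0,\min\{\tau,1\}]$ by $O(R/\max\{\tau,1\})$ intervals of length $\tau/(2r_0R)$. Round a weight in such an interval down to its left endpoint. The layer then has constant weight, and we discard it if that weight is zero. All these roundings together change the left side of~\eqref{eq:vary} by at most $\tau$.
\item If $\tau<1$, cover $[\tau,1]$ by the intervals $[\gamma,(1+1/R)\gamma]$, where $\gamma=\tau(1+1/R)^l\le1$ and $l=0,1,\dots$. These give variable layers. Summing a geometric series gives $\sum_\gamma(1+\gamma/\tau)^{1/2}=O(R\tau^{-1/2})$.
\end{itemize}
Assign cost $1$ to an interval of the first kind and cost $(1+\gamma/\tau)^{1/2}$ to one of the second kind. Whether or not $\tau<1$, the total cost for one free weight is $O(\eps^{-1}\upsilon^{-1})$.

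Fix an interval for each free weight. Let $t_i$ consist of the $f_1$ free coordinates of $\theta_i'$, followed by the $D-r$ parameters from Lemma~\ref{lem:matrices}. For a fixed index $i_0$, let $y_i$ consist of the corresponding $f_1$ coordinates of $(p_i'-p_{i_0}')/R$, followed by zeros. Replacing $\Delta^k_{ij}$ by $\log|M^k_{ij}|$ can only increase the left side of~\eqref{eq:vary}. We obtain a separated system with $A=R$, $m=f_1$, $n=f_1+D-r$, and $\gamma_1\le1$.

By Theorem~\ref{thm:structure}, its size is $O(\eps^{-f_1/2}\upsilon^{D-r})$ times the product of the costs of the chosen intervals. Summing over all choices gives
\[
 O\bigl(\eps^{-f_1/2-f_0}\,\upsilon^{D-r-f_0}\bigr)
 =O\bigl(\eps^{-(f_0+f_1+D-r)/2}\bigr)=O\bigl(\eps^{-(D-1)/2}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:sym}]
Lemma~\ref{lem:radius} gives (1). Since $F_P\ge\rad(P)$, it also gives (2) when $\tau\le\eps$.

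Suppose that $\tau>\eps$. Choose a $\sqrt\eps$-net of $O(\eps^{-(r-1)/2})$ unit vectors in $\cC$. Let $Q$ be the union of the sets that Lemma~\ref{lem:type} selects for these vectors. Given a query $x$ with farthest point $p$, some $\theta$ in the net has $d_\theta(x,p)\ge(1-\eps)d(x,p)$. Some $q\in Q$ then has
\[
 d(x,q)\ge d_\theta(x,q)\ge d_\theta(x,p)-\tau\ge(1-\eps)F_P(x)-\tau.
\]
This proves (2). If $r=1$, then $\cC$ is a ray and $d_\theta=d$, so Lemma~\ref{lem:type} gives (3).
\end{proof}

\subsection{Pinched negative curvature}\label{sec:pinched}
In this subsection $-\kappa^2\le\sec\le-1$, and constants depend only on $D$ and $\kappa$.

\begin{lemma}\label{lem:center}
Let $o$ be the midpoint of a diametral pair of $P$. If $p\in P$ is farthest from $x$, then $[x,p]$ meets $B(o,3)$.
\end{lemma}

\begin{proof}
Let $2R$ be the diameter of $P$. For any point $y$, one end of the diametral pair makes an angle of at least $\pi/2$ with $y$ at $o$. By~\eqref{eq:obtuse}, $F_P(y)\ge d(y,o)+R-\log4$. Taking $y=p$ gives $d(o,p)\le R+\log4$. Taking $y=x$ then gives
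\[
 d(x,p)\ge d(x,o)+d(o,p)-2\log4.
\]
Let $z$ be the point of $[x,p]$ nearest to $o$. Two applications of~\eqref{eq:obtuse} at $z$ give
\[
 d(x,o)+d(o,p)\ge2d(o,z)+d(x,p)-2\log4.
\]
Hence $d(o,z)\le2\log4<3$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that segments $[p_i,x_i]$ meet $B(o,3)$ and that, for $u=d$, they satisfy $E_{ij}\ge\eps$ whenever $i\ne j$, where $0<\eps\le1$. Then their number is $O(\eps^{-(D-1)/2})$.
\end{lemma}

\begin{proof}
By the triangle inequality, prolonging a segment does not decrease any $E_{ij}$. Prolong each one by $2$ at both ends, and orient it toward $x_i$.

Let $\rho>0$ be small in terms of $D$ and $\kappa$. The constants in error terms involving $\rho$ will not depend on $\rho$. Cover $B(o,3)$ by boundedly many balls of radius $\rho^2$, and cover the unit tangent sphere at each center in the same way. It suffices to count the segments in one resulting class. Thus there are a point $z$ and an orthonormal basis $e_1,\dots,e_D$ at $z$ with the following property. Each segment has a point within $\rho^2$ of $z$, at distance at least $2$ from its ends, where its unit tangent, transported to $z$, is within $\rho^2$ of $e_D$.

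\emph{Coordinates.} On $B(z,\rho)$, define
\[
 \lambda_k(y)=\frac{d(y,\exp_z(-\rho e_k))^2-d(y,\exp_z(\rho e_k))^2}{4\rho}.
\]
Then $\lambda_k(z)=0$ and $\nabla\lambda_k(z)=e_k$. Hessian comparison and $t\coth t\le1+t^2/3$ give $\|\Hess\lambda_k\|=O(\rho)$. So $\lambda=(\lambda_1,\dots,\lambda_D)$ is a chart with metric coefficients $\delta_{kl}+O(\rho^2)$ and Christoffel symbols $O(\rho)$. Its image contains the closed Euclidean ball of radius $\rho/2$. Let $\Sigma$ be the disk $\{\lambda_D=0,\ \|\lambda\|\le\rho/2\}$, viewed as a subset of $\IR^{D-1}$. Each segment crosses $\Sigma$ at a point $\xi_i=O(\rho^2)$, with tangent $\partial_D+O(\rho^2)$.

Put $f_i=d(\cdot,p_i)$ and $g_i=d(\cdot,x_i)$. Their Hessians are $O(1)$ on the ball. Hence, throughout the ball, $\nabla f_i=\partial_D+O(\rho)$ and $\nabla g_i=-\partial_D+O(\rho)$. Their Riemannian Hessians are at least $1$ orthogonally to their gradients. Therefore, for small $\rho$, the Euclidean Hessians of $f_i|_\Sigma$ and $g_i|_\Sigma$ are at least $1/2$. Let $w_i\in\IR^{D-1}$ be the Euclidean gradient of $f_i|_\Sigma$ at $\xi_i$. Then $w_i=O(\rho^2)$, and the gradient of $g_i|_\Sigma$ at $\xi_i$ is $-w_i$.

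\emph{The cross-ratio estimate.} The function $(f_j+g_i)|_\Sigma$ has Hessian at least $1$, and its gradient at the origin is $O(\rho^2)$. So its minimum is attained at an interior point $y$. At $y$, the unit vectors $\nabla f_j$ and $-\nabla g_i$ have the same component tangent to $\Sigma$ and point to the same side of $\Sigma$. They are therefore equal. Thus $y\in[p_j,x_i]$, and strong convexity gives
\begin{align*}
 d(x_i,p_j)&=f_j(y)+g_i(y)\\
 &\ge f_j(\xi_j)+g_i(\xi_i)+\ip{w_j}{y-\xi_j}-\ip{w_i}{y-\xi_i}+\tfrac14\|y-\xi_j\|^2+\tfrac14\|y-\xi_i\|^2\\
 &\ge f_j(\xi_j)+g_i(\xi_i)-\tfrac12\ip{w_i+w_j}{\xi_j-\xi_i}-\tfrac12\|w_i-w_j\|^2.
\end{align*}
For the last line, complete the square in $y-(\xi_i+\xi_j)/2$. Now add the inequality with $i$ and $j$ exchanged. Since $f_i(\xi_i)+g_i(\xi_i)=d(x_i,p_i)$, we obtain $E_{ij}\le\|w_i-w_j\|^2$. So the $w_i$ are $\sqrt\eps$-separated in a bounded subset of $\IR^{D-1}$.
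\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pinched}]
Take a greedy family for $d$ with tolerance $\eps\min\{\rad(P),1\}$. Its size is bounded by Lemma~\ref{lem:small} if $\rad(P)\le1$, and by Lemmas~\ref{lem:center} and~\ref{lem:local} otherwise.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\subsection{Angular loss}
Fix $o\in X$ and $R\ge1$. For a unit vector $u\in T_oX$, put $p_u=\exp_o(Ru)$ and $x_u=\exp_o(-Ru)$. Then $d(x_u,p_u)=2R$.

\begin{lemma}\label{lem:angle}
If $-\kappa^2\le\sec\le0$, then $d(x_u,p_v)\le2R-c_\kappa\|u-v\|^2$, where $c_\kappa=\tanh\kappa/(4\kappa)$. If $X$ is symmetric and $\theta_u=H(o,\exp_ou)$, then also
\[
 d(x_u,p_v)\le2R-\tfrac14R\|\theta_u-\theta_v\|^2.
\]
\end{lemma}

\begin{proof}
Let $\delta=d(\exp_o(-u),\exp_ov)\le2$. Comparison with constant curvature gives
\[
 \tfrac12\sinh^2\kappa\,\|u-v\|^2\le\cosh2\kappa-\cosh\kappa\delta\le\kappa\sinh(2\kappa)\,(2-\delta).
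\]
The first claim follows from $d(x_u,p_v)\le2(R-1)+\delta$.

In a symmetric space, translation along the geodesic through $x_u$ and $p_u$ shows that $H(x_u,o)=R\theta_u$. By~\eqref{eq:ell} and~\eqref{eq:dtheta}, every $d_\theta$ satisfies the triangle inequality. Taking $\theta=H(x_u,p_v)$ gives $d(x_u,p_v)\le R\|\theta_u+\theta_v\|$. Finally,
\[
 \|\theta_u+\theta_v\|=\sqrt{4-\|\theta_u-\theta_v\|^2}\le2-\tfrac14\|\theta_u-\theta_v\|^2.\qedhere
\]
\end{proof}

\subsection{The hard instances}
\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:sym} and~\ref{thm:pinched}]
Let $0<\eps\le\tau\le1$ and $R=\tau/\eps$. Suppose that $U$ is a finite set of unit vectors with
\begin{equation}\label{eq:hard}
 d(x_u,p_v)\le2R-4\tau\qquad\text{for distinct }u,v\in U.
\end{equation}
An $(\eps,\tau)$-coreset of $P=\{p_u:u\in U\}$ must attain distance at least $2R-3\tau$ from each $x_u$. So it must be all of $P$.

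On any Hadamard manifold with $\sec\ge-\kappa^2$, take $\tau=\eps$ and a maximal $2\sqrt{\eps/c_\kappa}$-separated subset $U$ of the unit sphere. Lemma~\ref{lem:angle} gives~\eqref{eq:hard}, and $|U|=\Omega(\eps^{-(D-1)/2})$. This completes Theorem~\ref{thm:pinched}. Since $\rad(P)\le1$, it also proves optimality in Theorem~\ref{thm:sym}(1).

Now let $X$ be symmetric. Fix a closed cap of the unit sphere of $\fa\times\IR^{r_1}$ inside the interior of $\cC$; if $r=1$, this is a single point. Choose $\Omega(\eps^{-(r-1)/2})$ vectors $\theta$ in the cap that are $4\sqrt\eps$-separated. For each of them, the unit vectors $u$ with $\theta_u=\theta$ form an embedded copy of $K/Z$. These embeddings are uniformly bi-Lipschitz, because the cap is compact. So each copy contains $\Omega(\tau^{-(D-r)/2})$ vectors that are $2\sqrt{\tau/c_\kappa}$-separated.

Let $U$ be the union of these sets. The first estimate of Lemma~\ref{lem:angle} gives~\eqref{eq:hard} within one copy, and the second gives it between different copies. This proves (2) for $\tau\ge\eps$. The remaining cases follow from monotonicity: $N_X(\eps,\tau)\ge N_X(\eps,\eps)$ when $\tau\le\eps$, and $N_X(0,\tau)\ge N_X(\eps,\tau)$ for every $\eps>0$.
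\end{proof}

\section{Necessity of the Curvature Bounds}\label{sec:counter}
We deform $\HH^2\times\HH^2$ so that certain flat quadrants become slightly harder to cross than others. Recall that a conformal metric $\tilde g=e^{2v}g$ satisfies, for $g$-orthonormal vectors $U,W$,
\begin{equation}\label{eq:conf}
 e^{2v}\,\widetilde{\sec}(U,W)=\sec(U,W)-\Hess v(U,U)-\Hess v(W,W)+(Uv)^2+(Wv)^2-\|\nabla v\|^2.
\end{equation}
In particular, a convex function $v$ preserves nonpositive curvature.

\subsection{Two metrics on a quadrant}
Give the closed quadrant $[0,\infty)^2$ the two length elements
\[
 e^{t^2+u^2}\sqrt{dt^2+du^2}\qquad\text{and}\qquad e^{(t+u)^2}\sqrt{dt^2+du^2}.
\]
Let $\delta_0$ and $\delta_1$ be the respective distances from $(1,0)$ to $(0,1)$. Then $\delta_0<\delta_1$. To see this, take a shortest path for the second metric. If it enters the open quadrant, it is strictly shorter in the first metric. Otherwise it follows the axes, where the metrics agree, and cutting the corner at the origin shortens it. Put $\delta_2=(\delta_0+\delta_1)/2$.

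\subsection{The construction}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $o\in\HH^2$ and unit-speed rays $\alpha_1,\alpha_2,\dots$ from $o$, lying in the interiors of sectors that meet only at $o$. Choose $h_i\to\infty$ so that the half-plane beyond the perpendicular to $\alpha_i$ at $\alpha_i(h_i)$ lies in the $i$th sector. Let $\sigma_i$ be the signed distance to this perpendicular, positive on that half-plane. Where $\sigma_i\ge0$, we have $0\le\Hess\sigma_i\le1$.

Fix a smooth convex function $\psi$ that vanishes on $(-\infty,0]$ and equals $t-1$ for $t\ge2$, and put $s_i=\psi\circ\sigma_i$. The functions $s_i$ are nonnegative, smooth, convex, and $1$-Lipschitz. They have uniformly bounded Hessians and disjoint, locally finite supports.

Partition the indices into finite blocks of unbounded size. Give all indices $i$ in a block a common value $L_i=L$, at least the size of the block, and so large that $L\ge h_i+2$ and $2e(h_i+1)\le(\delta_1-\delta_2)L$ throughout the block. On $\HH^2\times\HH^2$ with its product metric $g$, define
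\[
 v(a,b)=\sum_i\Bigl(\frac{s_i(a)+s_i(b)}{L_i}\Bigr)^2,\qquad\tilde g=e^{2v}g.
\]
The function $v$ is smooth, nonnegative, and convex, so $\tilde g$ is a Hadamard metric. At most two summands are nonzero at any point. Hence $\|\nabla v\|^2+\|\Hess v\|=O(1+v)$, and~\eqref{eq:conf} shows that $\tilde g$ has bounded curvature.

Fix a block. For $i$ in the block, put $p_i=(\alpha_i(L),o)$ and $x_i=(o,\alpha_i(L))$. If $j\ne i$, then $v\le t^2+u^2$ on the flat quadrant $(t,u)\mapsto(\alpha_j(Lt),\alpha_i(Lu))$. Therefore
\begin{equation}\label{eq:off}
 \tilde d(x_i,p_j)\le\delta_0L\qquad(j\ne i).
\end{equation}
On the other hand, the map $(a,b)\mapsto(t,u)=(s_i(a),s_i(b))/L$ is $1/L$-Lipschitz for $g$, and $v\ge(t+u)^2$. It sends $p_i$ and $x_i$ to the points with coordinate $1-(h_i+1)/L$ on the two axes. Hence
\begin{equation}\label{eq:diag}
 \tilde d(x_i,p_i)\ge\delta_1L-2e(h_i+1)\ge\delta_2L.
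\end{equation}
Taking a product with $\IR^{D-4}$ preserves these distances.

Suppose that $(1-\eps_0)\delta_2>\delta_0$. Given $\tau$, for every sufficiently large block, \eqref{eq:off} and~\eqref{eq:diag} force an $(\eps_0,\tau)$-coreset of $\{p_i\}$ to contain every $p_i$. Rescaling the metric so that $\sec\ge-1$ proves (1).

For (2), fix a block of size at least $m$, and let $\varrho$ be the $\tilde g$-distance from the base point. The points $p_i$ and $x_i$ satisfy $\varrho\le eL<3L$, so the segments between them do too. For a constant $C>3$, give the open ball $\{\varrho<CL\}$ the metric
\[
 \hat g=\phi^{-2}\tilde g,\qquad \phi=\frac{(CL)^2-\varrho^2}{2CL}.
\]
This metric is complete, and the ball is simply connected. Since $\Hess\phi\le-1/(CL)$, formula~\eqref{eq:conf} gives
\[
 \widehat{\sec}\le-\frac{2\phi}{CL}-\|\nabla\phi\|^2=-1.
\]
We have $1/\phi\ge2/(CL)$ everywhere, and $1/\phi\le2/\bigl(CL(1-9/C^2)\bigr)$ where $\varrho\le3L$. Thus
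\[
 \hat d(x_i,p_i)\ge\frac{2\delta_2}C,\qquad \hat d(x_i,p_j)\le\frac{2\delta_0}{C(1-9/C^2)}\quad(j\ne i).
\]
Choose an absolute constant $C$ for which the first bound exceeds the second. For a sufficiently small absolute $\eps_0$, every $(\eps_0,\eps_0)$-coreset of $\{p_i\}$ again contains every $p_i$.
\end{proof}

\section{Conclusion}
The optimal coreset size in a symmetric space is governed by its dimension and rank. The $r-1$ directions in a Weyl chamber are resolved at the scale of the relative error, and the other $D-r$ directions at the scale of the larger of the two errors. In pinched negative curvature, the hyperbolic bound holds without any symmetry. From dimension four on, neither curvature bound can be dropped.

Three questions remain open here. First, our results concern size only: the constant in Theorem~\ref{thm:structure} comes from Ramsey's theorem, and we prove no running time for greedy selection. Second, we do not know whether coresets of bounded size exist in all three-dimensional Hadamard manifolds. Third, Theorem~\ref{thm:sym}(1) is optimal over all radii, but in higher rank it does not determine the best size for a prescribed large radius $R$. For a purely additive error $\tau\le1\le R$, the construction of Section~\ref{sec:lower} gives the lower bound $\Omega(R^{(r-1)/2}\tau^{-(D-1)/2})$, and it would be interesting to match it.

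\end{document}
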